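\documentclass[a4paper,11pt]{amsart}

\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\subset}{\subseteq}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\ab}{\overline{\mathbf{a}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Zd}{{\mathbb{Z}^d}}
\newcommand{\Ed}{E_d}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\cu}{\square}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\dD}{\mathcal{D}}
\newcommand{\oO}{\mathcal{O}}
\newcommand{\kK}{\mathcal{K}}
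\newcommand{\eps}{\varepsilon}
\newcommand{\itr}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\bracket}[1]{\langle #1\rangle}
\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}

\title[Smoothness of the diffusivity on percolation]{A short proof that the diffusivity of supercritical Bernoulli percolation is infinitely differentiable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gu and Zhao proved that the diffusivity and the conductivity of Bernoulli bond percolation on $\Zd$, $d\geq2$, are $C^\infty$ functions of the parameter on $(\p_c,1]$. We give a short proof, which also places the conductivity in a Gevrey class. The electric current is computed by alternating two orthogonal projections. After $n$ steps, the expected energy is a polynomial of degree at most $2n$ in the parameter, and its distance to the conductivity is stretched exponentially small in $n$. Markov's inequality for polynomials then controls every derivative. No elliptic regularity and no higher-order expansion in the environment is used.
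\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Main result}
Let $\Ed$ be the set of nearest-neighbor edges of $\Zd$, $d\geq2$. In Bernoulli bond percolation with parameter $\p$, the variables $\{\a(e)\}_{e\in\Ed}$ are independent under $\P_\p$. Each equals $1$ (the edge is \emph{open}) with probability $\p$, and $0$ (the edge is \emph{closed}) otherwise. A \emph{cluster} is a connected component of the graph with vertex set $\Zd$ formed by the open edges. Above the critical point $\p_c\in(0,1)$ there is almost surely exactly one infinite cluster $\cC_\infty$, and its density $\theta(\p):=\P_\p[0\in\cC_\infty]$ is positive; see \cite{Grimmett}.

The \emph{variable-speed random walk} $(X_t)_{t\geq0}$ on $\cC_\infty$ jumps across each adjacent open edge at rate $1$. For $\p>\p_c$ it obeys a quenched invariance principle: as $N\to\infty$, the process $(N^{-1/2}X_{Nt})_{t\geq0}$ converges in law to $\sigma(\p)$ times a standard Brownian motion, where $\sigma(\p)>0$ is deterministic. This is due to Sidoravicius and Sznitman \cite{SS}, Berger and Biskup \cite{BB}, and Mathieu and Piatnitski \cite{MP}; see \cite{ABDH} for the variable-speed version.

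We are concerned with the dependence of $\sigma(\p)$ on $\p$. The density $\theta$ is smooth above $\p_c$ (see Russo \cite{Russo} and \cite[Section~8.7]{Grimmett}), and Georgakopoulos and Panagiotis \cite{GP} showed that it is analytic there. The diffusivity is less accessible, since it depends on the solution of an elliptic equation on the whole cluster. Kozlov \cite{Kozlov} obtained the derivative at $\p=1$ for site percolation and asked about other values of $\p$. Gu and Zhao \cite{GZ} answered with the following theorem, for which we give a new proof.

\begin{thm}\label{thm.main}
In every dimension $d\geq2$, the function $\sigma$ belongs to $C^\infty((\p_c,1])$.
\end{thm}

Derivatives at an endpoint of an interval are always one-sided. The proof in \cite{GZ} is the only earlier one that we know of. The behavior of $\sigma$ as $\p\downarrow\p_c$ is a separate problem, studied in high dimensions by Gu, Hutchcroft and Li \cite{GHL}.

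\subsection{A sketch of proof}

\subsubsection{Outline}
As in \cite{GZ}, we work with the effective conductivity. Let $\cu_m:=\Zd\cap(-3^m/2,3^m/2)^d$ and $\ell(x):=x_1$, and let $C_0(\cu_m)$ be the space of functions vanishing outside the interior of $\cu_m$. Set
\begin{equation}\label{eq.abm}
\ab_m(\p):=\frac{1}{|\cu_m|}\E_\p\bigg[\min_{u\in C_0(\cu_m)}\sum_{e\in\Ed(\cu_m)}\a(e)|\nabla(\ell+u)(e)|^2\bigg].
\end{equation}
By the symmetries of the cube, the conductivity matrix of \cite{GZ} is this number times the identity. It is known that $\ab_m(\p)$ converges to a limit $\ab(\p)$ and that $\sigma^2=2\ab/\theta$. So the main task is to prove the following statement, in which $\norm{\cdot}_I$ is the supremum norm on $I$.

\begin{thm}\label{thm.ab}
Let $d\geq2$, let $I\subset(\p_c,1]$ be a compact interval of positive length, and set $s:=4d+6$. Then $\ab\in C^\infty(I)$, and there is a constant $C(d,I)<\infty$ such that, for all $k,m\geq1$,
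\begin{equation}\label{eq.Gevrey}
\norm{\ab_m^{(k)}}_I+\norm{\ab^{(k)}}_I\leq C^k(k!)^s.
\end{equation}
Moreover, $\eps_m:=\norm{\ab_m-\ab}_I$ tends to zero, and
\begin{equation}\label{eq.rate}
\norm{\ab_m^{(k)}-\ab^{(k)}}_I\leq C^k(k!)^s\,\eps_m(1+|\log\eps_m|)^{sk},
\end{equation}
where the right-hand side is read as $0$ if $\eps_m=0$.
\end{thm}

In \cite[Theorem~1.2]{GZ}, a rate $3^{-\alpha m}$ for the derivatives is deduced from a locally uniform algebraic rate for $\ab_m$ itself, quoted from \cite[Proposition~5.2]{AD}. With the same input, \eqref{eq.rate} gives the same conclusion. The Gevrey bound \eqref{eq.Gevrey} appears to be new, since the growth in $k$ is not tracked in \cite{GZ}. We do not prove analyticity.

Gu and Zhao follow the method of Duerinckx and Gloria \cite{DG} for uniformly elliptic media. They express $\ab_m^{(k)}$ through $k$-fold differences of the minimizer with respect to the environment, and they bound these differences by an induction which needs Meyers' estimates and a hierarchy of partitions. We instead approximate $\ab_m$ by polynomials whose degree does not depend on $m$, and differentiate only the polynomials.

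\subsubsection{Polynomial approximation}
The minimum in \eqref{eq.abm} is the squared norm of the projection of $\nabla\ell$ on the space $\kK$ of \emph{currents}. These are the fields that are divergence-free and vanish on closed edges. Each of the two constraints has a simple projection. The first is a deterministic operator $\Pi$, and the second is multiplication by $\a$. We apply them in turn:
\[
h_n:=(\Pi\a)^n\nabla\ell .
\]
Since $\a$ occurs $n$ times, $|\cu_m|^{-1}\E_\p[\norm{h_n}^2]$ is a polynomial of degree at most $2n$ in $\p$. Our key estimate, Proposition~\ref{prop.key}, states that it differs from $\ab_m(\p)$ by at most $C\exp(-cn^{1/(2d+3)})$, uniformly in $m$ and locally uniformly in $\p$. Differentiating a polynomial of degree $n$ costs at most a factor of order $n^2$, so Theorem~\ref{thm.ab} follows.

Alternating projections go back to von Neumann \cite{vN}, and related iterations are used to compute effective coefficients \cite{MS}. Passing from fast polynomial approximation to smoothness is Bernstein's classical argument \cite{DL}. The closest precedent is the work of Bruno and Golden \cite{BG}. For two \emph{nonzero} conductivities, they obtained analyticity in $\p$ from the expansion in the contrast, whose coefficients are polynomials in $\p$. With insulating edges there is no spectral gap uniform in $m$, and we need a substitute for it.

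\subsubsection{New inputs}
Let $R(x)$ be the radius beyond which all boxes centered at $x$ are well connected. The substitute consists of two inequalities.
\begin{enumerate}
\item The distance from a divergence-free field to $\kK$ is controlled by its values on closed edges, weighted by $R^{d+1}$ (Proposition~\ref{prop.distance}). If $R$ were bounded, this would make $h_n$ converge geometrically. The proof extends a function to the finite clusters from nearby points, an idea also used in \cite{AD,GZ}.
\item The field $h_n$ carries little energy where $R$ is large (Proposition~\ref{prop.weight}). Indeed, projections are contractions, so resampling the edges of a box changes the energy of $h_n$ in that box by a factor at most polynomial in $n$, in an averaged sense. A box is badly connected only with exponentially small probability. Comparisons of this type, for the corrector and a single edge, appear in the work of Gloria and Otto \cite{GO}.
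\end{enumerate}

\subsection{Organization of paper}
Section~\ref{sec.Pre} fixes the notation and states the three known results on which the proof relies. Section~\ref{sec.iteration} introduces the iteration and states the key estimate. The two inequalities above are proved in Sections~\ref{sec.distance} and~\ref{sec.resampling}. Section~\ref{sec.conclusion} combines them and proves both theorems.

\section{Preliminaries}\label{sec.Pre}

\subsection{Notations}
Distances and diameters in $\Zd$ refer to the $\ell^\infty$ norm. For $V\subset\Zd$, we write $\Ed(V)$ for the set of edges with both endpoints in $V$, and $\itr(V)$ for the set of points of $V$ whose $2d$ neighbors all lie in $V$. The box $B_r(x):=x+\{-r,\dots,r\}^d$ has $2d$ faces $\{y\in B_r(x):y_i=x_i\pm r\}$.

Each edge $e$ is oriented in the positive coordinate direction, from $x_e$ to $y_e$, and we set $\nabla u(e):=u(y_e)-u(x_e)$. For $m\geq1$, define
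\[
C_0(\cu_m):=\{u:\Zd\to\R\ :\ u=0\text{ outside }\itr(\cu_m)\},\qquad \hH:=\R^{\Ed(\cu_m)}.
\]
Elements of $\hH$ are called \emph{fields}, and are extended by zero to $\Ed$. The space $\hH$ carries the unnormalized Euclidean scalar product $\bracket{\cdot,\cdot}$ and norm $\norm{\cdot}$. For a box $B$, we put $\norm{h}_B^2:=\sum_{e\in\Ed(B)}h(e)^2$. If $u\in C_0(\cu_m)$, then $\nabla u$ vanishes outside $\Ed(\cu_m)$, so it is a field. The configuration $\a$ is always sampled on the whole lattice.

We fix $\p_0\in(\p_c,1)$ and consider $\p\in[\p_0,1]$. Unless stated otherwise, $C$ and $c$ are positive constants that depend only on $d$ and $\p_0$ and may change from line to line.

\subsection{Percolation}
By a \emph{component} of a box $B$ we mean a connected component of the graph on $B$ formed by the open edges of $\Ed(B)$.

\begin{definition}\label{def.good}
The box $B_r(x)$ is \emph{good} if one of its components meets all $2d$ faces and every other component has diameter less than $r/2$. The large component is then denoted by $\cC_r(x)$. A box that is not good is \emph{bad}.
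\end{definition}

This event depends only on the edges of the box. The following standard estimate is all that we need about the geometry of supercritical percolation.

\begin{prop}[\cite{PP,AP,Dembin}]\label{prop.good}
There are constants $C_1,c_1>0$, depending only on $d$ and $\p_0$, such that
\begin{equation}\label{eq.good}
\P_\p[B_r(x)\text{ is bad}]\leq C_1e^{-c_1r}\qquad\text{for all }\p\in[\p_0,1],\ r\geq1,\ x\in\Zd .
\end{equation}
\end{prop}

For fixed $\p$, see \cite{PP} and \cite[(2.24)]{AP}. The uniformity in $\p$ comes from two facts. The existence of a component meeting all faces is an increasing event, so its probability is smallest at $\p_0$. The probability that such a component coexists with another one of diameter at least $t$ is at most $Cr^{2d}e^{-ct}$ for all $\p\geq\p_0$, by \cite[Lemma~4.1]{Dembin}; see also Theorem~4.1 there.

We define the \emph{connectivity radius}
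\begin{equation}\label{eq.R}
R(x):=\min\{j\geq2:\ B_r(x)\text{ is good for every integer }r\geq j\}.
\end{equation}
By \eqref{eq.good} and the Borel--Cantelli lemma, almost surely $R(x)<\infty$ for all $x$. We work on this event.

\begin{lemma}\label{lem.R}
Let $r\geq R(x)$.
\begin{enumerate}
\item The set $\cC_r(x)$ is contained in an infinite cluster.
\item If $\dist(x,y)\leq r/2$ and $y\notin\cC_r(x)$, then the whole cluster of $y$ is contained in $B_r(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The set $\cC_r(x)$ is connected and has diameter $2r\geq(r+1)/2$, so it lies in $\cC_{r+1}(x)$. Iterating gives (1). In (2), the component of $y$ in $B_r(x)$ has diameter less than $r/2$, so it touches no face. Hence no open edge leaves it.
\end{proof}

\subsection{Homogenization}
The link between the conductivity and the random walk is used for each fixed $\p$, and without any rate.

\begin{prop}[{\cite[Section~5]{AD}, \cite[Theorem~C.1]{Gu}, \cite[Appendix~B]{DarioGu}}]\label{prop.Einstein}
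For every $\p\in(\p_c,1]$, the limit $\ab(\p):=\lim_{m\to\infty}\ab_m(\p)$ exists, and $\sigma^2(\p)=2\,\ab(\p)/\theta(\p)$.
\end{prop}

\subsection{Polynomials}
Markov's inequality \cite[Chapter~4]{DL} states that a real polynomial $Q$ of degree at most $n$ satisfies $\norm{Q'}_I\leq2n^2|I|^{-1}\norm{Q}_I$ on every compact interval $I$ of length $|I|>0$. By iteration,
\begin{equation}\label{eq.Markov}
\norm{Q^{(k)}}_I\leq\big(2n^2/|I|\big)^k\norm{Q}_I\qquad\text{for all }k\geq1.
\end{equation}

\section{Alternating projections}\label{sec.iteration}

Fix $m\geq1$ and consider the following subspaces of $\hH$:
\[
\dD:=\{\nabla u:u\in C_0(\cu_m)\}^\perp,\qquad
\oO:=\{h:h(e)=0\text{ for every closed }e\},\qquad
\kK:=\dD\cap\oO .
\]
The space $\dD$ of divergence-free fields is deterministic, and we write $\Pi$ for the orthogonal projection on it. The orthogonal projection on $\oO$ is multiplication by $\a$. We write $\Pi_\kK$ for the orthogonal projection on $\kK$. Since $\hH$ is finite-dimensional,
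\begin{equation}\label{eq.Kperp}
\kK^\perp=\{\nabla u:u\in C_0(\cu_m)\}+\oO^\perp .
\end{equation}

Let $h_0$ be the restriction of $\nabla\ell$ to $\Ed(\cu_m)$. It equals $1$ on the edges parallel to the first axis and $0$ on the others. Define
\begin{equation}\label{eq.iteration}
h_{n+1}:=\Pi(\a h_n),\qquad Q_{m,n}(\p):=\frac{1}{|\cu_m|}\E_\p\big[\norm{h_n}^2\big].
\end{equation}

\begin{lemma}\label{lem.basic}
The following statements hold for every $n\geq0$.
\begin{enumerate}
\item We have $h_n\in\dD$, $\norm{h_n}^2\leq|\cu_m|$, and
\begin{equation}\label{eq.dissipation}
\norm{(1-\a)h_n}^2\leq\norm{h_n}^2-\norm{h_{n+1}}^2 .
\end{equation}
\item The function $Q_{m,n}$ is a polynomial of degree at most $2n$.
\item The approximation error is
\begin{equation}\label{eq.error}
Q_{m,n}(\p)-\ab_m(\p)=\frac{1}{|\cu_m|}\E_\p\big[\norm{h_n-\Pi_\kK h_n}^2\big].
\end{equation}
\end{enumerate}
\end{lemma}

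\begin{proof}
(1) For $u\in C_0(\cu_m)$, the sum $\bracket{h_0,\nabla u}$ telescopes to zero along each line parallel to the first axis. Thus $h_0\in\dD$, and $h_n\in\dD$ for $n\geq1$ by definition. Next,
\[
\norm{h_{n+1}}^2\leq\norm{\a h_n}^2=\norm{h_n}^2-\norm{(1-\a)h_n}^2 .
\]
This is \eqref{eq.dissipation}, and it also gives $\norm{h_n}^2\leq\norm{h_0}^2\leq|\cu_m|$.

(2) Because $\Pi$ is deterministic, $\norm{h_n}^2$ is a polynomial of degree at most $2n$ in the variables $\a(e)$. A monomial involving $j$ distinct edges has expectation $\p^j$.

(3) For any field $f$, the norm $\norm{\a f}$ is the distance from $f$ to $\oO^\perp$. By \eqref{eq.Kperp}, the minimum in \eqref{eq.abm} is therefore the squared distance from $h_0$ to $\kK^\perp$, which is $\norm{\Pi_\kK h_0}^2$. Since $\kK$ is contained in both $\dD$ and $\oO$, we have $\Pi_\kK\Pi\a=\Pi_\kK$, and so $\Pi_\kK h_n=\Pi_\kK h_0$. Pythagoras' theorem now gives \eqref{eq.error}.
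\end{proof}

The next proposition is the key estimate. It is proved in Section~\ref{subsec.key}.

\begin{prop}\label{prop.key}
Let $\beta:=1/(2d+3)$. For all $m\geq1$, $n\geq0$ and $\p\in[\p_0,1]$,
\begin{equation}\label{eq.key}
0\leq Q_{m,n}(\p)-\ab_m(\p)\leq C\exp(-cn^\beta).
\end{equation}
\end{prop}

\section{Weighted estimate for the distance to currents}\label{sec.distance}

This section is deterministic. We fix a configuration in which every $R(x)$ is finite.

The gradient of a function on open edges does not determine the function on a cluster contained in $\itr(\cu_m)$, where any constant can be added. We first choose these constants so that the gradient on closed edges is controlled as well.

\begin{lemma}\label{lem.extension}
For every $v\in C_0(\cu_m)$ there is $u\in C_0(\cu_m)$ such that $\a\nabla u=\a\nabla v$ and, for every edge $e$,
\begin{equation}\label{eq.extension}
|\nabla u(e)|\leq6\sum_{e'\in\Ed(B_{6R(x_e)}(x_e))}\a(e')|\nabla u(e')| .
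\end{equation}
\end{lemma}

\begin{proof}
Call a cluster \emph{floating} if it is contained in $\itr(\cu_m)$, and let $Z$ be the union of all the other clusters. For each floating cluster $\cC$, choose a point $y_\cC\in\cC$ and a point $z_\cC\in Z$ nearest to $y_\cC$. Define
\[
u:=v\ \text{ on }Z,\qquad u:=v-v(y_\cC)+v(z_\cC)\ \text{ on each floating cluster }\cC .
\]
Then $u\in C_0(\cu_m)$, $\a\nabla u=\a\nabla v$, and $u(y_\cC)=u(z_\cC)$.

Fix $e$. Write $x:=x_e$, $R:=R(x)$ and $B:=B_{6R}(x)$, and let $S$ be the sum in \eqref{eq.extension}. Summing $\nabla u$ along a self-avoiding open path shows that $u$ oscillates by at most $S$ on each component of $B$. Let $u_*$ be the value of $u$ at some point of $\cC_{6R}(x)$.

\smallskip
\textit{Step~1: $|u(z)-u_*|\leq2S$ for every $z\in Z\cap B_{3R}(x)$.}
This is clear if $z\in\cC_{6R}(x)$. Otherwise, the cluster of $z$ is contained in $B$ by Lemma~\ref{lem.R}(2). It is not floating, so it contains a point outside $\itr(\cu_m)$, where $u$ vanishes. Hence $|u(z)|\leq S$.

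In this case $B$ is not contained in $\itr(\cu_m)$. Both sets are products of intervals, so an entire face of $B$ lies outside $\itr(\cu_m)$. The component $\cC_{6R}(x)$ meets that face, and therefore $|u_*|\leq S$. The claim follows.

\smallskip
\textit{Step~2: $|u(y)-u_*|\leq3S$ for both endpoints $y$ of $e$.}
If $y\in Z$, apply Step~1. Otherwise $y$ belongs to a floating cluster $\cC$. This cluster is finite and $\dist(x,y)\leq1\leq R/2$, so both parts of Lemma~\ref{lem.R} together give $\cC\subset B_R(x)$. The box $B_R(x)$ also contains $\cC_R(x)$, which is a subset of $Z$ by Lemma~\ref{lem.R}(1). Hence $\dist(y_\cC,z_\cC)\leq2R$, and $z_\cC\in B_{3R}(x)$. By Step~1,
\[
|u(y)-u_*|\leq|u(y)-u(y_\cC)|+|u(z_\cC)-u_*|\leq S+2S .
\]
Adding the bounds for the two endpoints gives \eqref{eq.extension}.
\end{proof}

\begin{prop}\label{prop.distance}
There is a constant $C(d)<\infty$ such that every $h\in\dD$ satisfies
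\begin{equation}\label{eq.distance}
\norm{h-\Pi_\kK h}^2\leq C\sum_{e}R(x_e)^{2d+2}\,(1-\a(e))\,h(e)^2 .
\end{equation}
\end{prop}

\begin{proof}
Let $f:=h-\Pi_\kK h\in\kK^\perp$. By \eqref{eq.Kperp}, $f$ agrees on the open edges with $\nabla u$ for some $u\in C_0(\cu_m)$. By Lemma~\ref{lem.extension}, we may assume that $u$ satisfies \eqref{eq.extension}. Since $h$ is orthogonal to $\nabla u$,
\begin{equation}\label{eq.duality}
\norm{f}^2=\bracket{h,f}=\bracket{h,f-\nabla u}=\sum_{e\text{ closed}}h(e)\,(f-\nabla u)(e).
\end{equation}
Define the field
\[
g(e):=\sum_{e'}\frac{|f(e')|}{(1+\dist(x_e,x_{e'}))^{d+1}},\qquad e\in\Ed(\cu_m).
\]
The kernel is symmetric and its row sums are bounded by $C(d)$, so $\norm{g}\leq C\norm{f}$. For a closed edge $e\in\Ed(\cu_m)$, estimate \eqref{eq.extension} and the identity $\a\nabla u=\a f$ give
\[
|(f-\nabla u)(e)|\leq6\sum_{e'\in\Ed(B_{6R(x_e)}(x_e))}|f(e')|\leq6\,(7R(x_e))^{d+1}g(e).
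\]
We insert this in \eqref{eq.duality} and use the Cauchy--Schwarz inequality:
\[
\norm{f}^2\leq C\Big(\sum_{e\text{ closed}}R(x_e)^{2d+2}h(e)^2\Big)^{1/2}\norm{f}.
\]
This proves \eqref{eq.distance}.
\end{proof}

\section{Resampling estimate}\label{sec.resampling}

To apply Proposition~\ref{prop.distance} to $h_n$, we must control the weight $R$, which is correlated with $h_n$. The next lemma decouples $h_n$ from any local event.

\begin{lemma}\label{lem.resampling}
Let $B$ be a box, and let $A$ be an event that depends only on the edges of $\Ed(B)$. For every $n\geq0$,
\begin{equation}\label{eq.resampling}
\E_\p\big[\mathbf{1}_A\norm{h_n}_B^2\big]\leq(n+1)\,\P_\p[A]\sum_{i=0}^n\E_\p\big[\norm{h_i}_B^2\big].
\end{equation}
\end{lemma}

\begin{proof}
Let $\a'$ be obtained from $\a$ by resampling the edges of $\Ed(B)$ independently, and let $(h_i')$ be the sequence \eqref{eq.iteration} built from $\a'$. Then
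\[
h_{i+1}-h'_{i+1}=\Pi\a(h_i-h_i')+\Pi(\a-\a')h_i' .
\]
The operators $\Pi$ and $\a$ are contractions. The difference $\a-\a'$ is bounded by $1$ and vanishes outside $\Ed(B)$. Therefore
\[
\norm{h_{i+1}-h'_{i+1}}\leq\norm{h_i-h_i'}+\norm{h_i'}_B .
\]
As $h_0=h_0'$, it follows that
\[
\norm{h_n}_B\leq\norm{h_n'}_B+\norm{h_n-h_n'}\leq\sum_{i=0}^n\norm{h_i'}_B .
\]
We square, apply the Cauchy--Schwarz inequality, multiply by $\mathbf{1}_A$ and take expectations. The configuration $\a'$ has the same law as $\a$ and is independent of $A$, so we obtain \eqref{eq.resampling}.
\end{proof}

\begin{prop}\label{prop.weight}
Let $\lambda:=c_1/2$, with $c_1$ as in \eqref{eq.good}. For all $m\geq1$, $n\geq0$ and $\p\in[\p_0,1]$,
\begin{equation}\label{eq.weight}
\E_\p\Big[\sum_e e^{\lambda R(x_e)}h_n(e)^2\Big]\leq C(n+1)^2|\cu_m| .
\end{equation}
\end{prop}

\begin{proof}
If $R(x)>2$, then the box $B_{R(x)-1}(x)$ is bad. Consequently,
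\begin{equation}\label{eq.Rbound}
e^{\lambda R(x)}\leq e^{2\lambda}+\sum_{r\geq2}e^{\lambda(r+1)}\Ind{B_r(x)\text{ is bad}} .
\end{equation}
Fix $r$, and apply Lemma~\ref{lem.resampling} and \eqref{eq.good} to each box $B_r(x_e)$. This box contains $e$, and a given edge belongs to it for at most $d(2r+1)^d$ choices of $e$. Thus
\begin{align*}
\sum_e\E_\p\big[\Ind{B_r(x_e)\text{ is bad}}h_n(e)^2\big]
&\leq(n+1)\,C_1e^{-c_1r}\,d(2r+1)^d\sum_{i=0}^n\E_\p\big[\norm{h_i}^2\big]\\
&\leq Cr^de^{-2\lambda r}(n+1)^2|\cu_m| ,
\end{align*}
where we used $\norm{h_i}^2\leq|\cu_m|$. Summing over $r$ with the weights in \eqref{eq.Rbound} gives \eqref{eq.weight}.
\end{proof}

\section{Conclusion}\label{sec.conclusion}

\subsection{Convergence of the iteration}\label{subsec.key}

\begin{proof}[Proof of Proposition~\ref{prop.key}]
Write $\delta_i:=Q_{m,i}(\p)-\ab_m(\p)$. By Lemma~\ref{lem.basic}, this sequence is nonincreasing and lies in $[0,1]$. Fix $n\geq1$ and put $L:=n^\beta$. Considering the cases $t\leq L$ and $t>L$ separately, we see that
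\[
t^{2d+2}\leq L^{2d+2}+Ce^{-\lambda L/2}e^{\lambda t}\qquad\text{for all }t\geq0 .
\]
We apply Proposition~\ref{prop.distance} to $h_i\in\dD$ and use this bound with $t=R(x_e)$:
\[
\norm{h_i-\Pi_\kK h_i}^2\leq CL^{2d+2}\norm{(1-\a)h_i}^2+Ce^{-\lambda L/2}\sum_e e^{\lambda R(x_e)}h_i(e)^2 .
\]
Now take expectations and divide by $|\cu_m|$. By \eqref{eq.error}, \eqref{eq.dissipation} and \eqref{eq.weight}, there is a constant $C_2(d,\p_0)\geq1$ such that, for $0\leq i<n$,
\[
\delta_i\leq\Lambda(\delta_i-\delta_{i+1})+\eta,\qquad\text{where }\Lambda:=C_2L^{2d+2}\text{ and }\eta:=C_2n^2e^{-\lambda L/2}.
\]
Equivalently, $\delta_{i+1}-\eta\leq(1-\Lambda^{-1})(\delta_i-\eta)$. Since $\Lambda\geq1$ and $\delta_0\leq1$, iteration yields
\[
\delta_n\leq e^{-n/\Lambda}+\eta=\exp(-n^\beta/C_2)+C_2n^2\exp(-\lambda n^\beta/2).
\]
Here we used $1-(2d+2)\beta=\beta$. This proves \eqref{eq.key}.
\end{proof}

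\subsection{Proof of main theorems}
We need the following form of Bernstein's argument.

\begin{lemma}\label{lem.Bernstein}
Let $I$ be a compact interval of positive length, and let $M,b>0$ and $\beta\in(0,1)$. Suppose that $F:I\to\R$ admits, for every $n\geq0$, a polynomial $Q_n$ of degree at most $2n$ with $\norm{F-Q_n}_I\leq M\exp(-bn^\beta)$. Then $F\in C^\infty(I)$, and there is a constant $C(M,b,\beta,|I|)<\infty$ such that, for all integers $k\geq1$ and $N\geq0$,
\begin{equation}\label{eq.Bernstein}
\norm{F^{(k)}}_I\leq C^k\Big(N^{2k}\norm{F}_I+(k!)^{2/\beta}\exp(-bN^\beta/2)\Big).
\end{equation}
\end{lemma}

\begin{proof}
Write $F=Q_N+\sum_{n\geq N}(Q_{n+1}-Q_n)$. By \eqref{eq.Markov},
\begin{align*}
\norm{Q_N^{(k)}}_I&\leq\big(8N^2/|I|\big)^k\big(\norm{F}_I+M\exp(-bN^\beta)\big),\\
\norm{(Q_{n+1}-Q_n)^{(k)}}_I&\leq\big(8(n+1)^2/|I|\big)^k\,2M\exp(-bn^\beta).
\end{align*}
So the series converges uniformly on $I$ after any number of differentiations. Hence $F\in C^\infty(I)$, and
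\[
\norm{F^{(k)}}_I\leq\big(8/|I|\big)^k\Big(N^{2k}\norm{F}_I+3M\sum_{n\geq N}(n+1)^{2k}\exp(-bn^\beta)\Big).
\]
Take $t=b\beta(n+1)^\beta/8$ in the inequality $t^k\leq k!\,e^t$, and raise it to the power $2/\beta$. Since $(n+1)^\beta\leq n^\beta+1$, this gives $(n+1)^{2k}\leq C^k(k!)^{2/\beta}\exp(bn^\beta/4)$. Finally, $\sum_{n\geq N}\exp(-3bn^\beta/4)\leq C\exp(-bN^\beta/2)$, and \eqref{eq.Bernstein} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.ab}]
Take $\p_0:=\min I$, and note that $2/\beta=s$ for the exponent $\beta$ of Proposition~\ref{prop.key}.

\smallskip
\textit{Step~1: bounds on the derivatives.}
By Lemma~\ref{lem.basic}(2) and Proposition~\ref{prop.key}, the functions $\ab_m$ satisfy the hypothesis of Lemma~\ref{lem.Bernstein}, with constants $M,b$ independent of $m$. For fixed $n$, the polynomials $(Q_{m,n})_{m\geq1}$ form a bounded sequence in a finite-dimensional space. Along a subsequence they converge to a polynomial $Q_n$ of degree at most $2n$. Since $\ab_m\to\ab$ pointwise, we get $\norm{\ab-Q_n}_I\leq M\exp(-bn^\beta)$. Thus $\ab$ satisfies the same hypothesis. Lemma~\ref{lem.Bernstein} shows that $\ab\in C^\infty(I)$, and \eqref{eq.Bernstein} with $N=0$ gives \eqref{eq.Gevrey}.

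\smallskip
\textit{Step~2: convergence of the derivatives.}
By \eqref{eq.Gevrey} with $k=1$, the functions $\ab_m$ are uniformly Lipschitz on $I$, so their pointwise convergence is uniform. That is, $\eps_m\to0$. Also $\eps_m\leq1$, and \eqref{eq.rate} is trivial if $\eps_m=0$. Otherwise, $F=\ab_m-\ab$ satisfies the hypothesis of Lemma~\ref{lem.Bernstein} with constants $2M,b$. The choice $N=\lceil(2|\log\eps_m|/b)^{1/\beta}\rceil$ in \eqref{eq.Bernstein} gives \eqref{eq.rate}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
The smoothness of $\theta$ is classical, and it also follows from Lemma~\ref{lem.Bernstein}. Indeed, for $r\geq2$ let $\theta_r(\p)$ be the probability that an open path joins $0$ to a face of $B_r(0)$. This is a polynomial of degree at most $d(2r+1)^d$. If such a path exists and $R(0)\leq r$, then $0\in\cC_r(0)$, so the cluster of $0$ is infinite. Hence, on $[\p_0,1]$,
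\[
0\leq\theta_r(\p)-\theta(\p)\leq\P_\p[R(0)>r]\leq Ce^{-cr}.
\]
Take $Q_n:=\theta_r$ for the largest $r\geq2$ with $d(2r+1)^d\leq2n$, and $Q_n:=0$ if there is no such $r$. Then Lemma~\ref{lem.Bernstein} applies to $\theta$, with exponent $1/d$.

Thus $\theta$ and, by Theorem~\ref{thm.ab}, $\ab$ are both infinitely differentiable on $[\p_0,1]$. Since $\theta>0$ and $\sigma>0$ there, Proposition~\ref{prop.Einstein} shows that $\sigma=(2\ab/\theta)^{1/2}$ belongs to $C^\infty([\p_0,1])$. As $\p_0\in(\p_c,1)$ was arbitrary, the theorem follows.
\end{proof}

\appendix
\section{Index of notation}
\begin{itemize}
\item[--] $\ab_m$, $\ab$: finite-volume conductivity and its limit; \eqref{eq.abm} and Proposition~\ref{prop.Einstein}.
\item[--] $\cC_r(x)$: large component of the good box $B_r(x)$; Definition~\ref{def.good}.
\item[--] $R(x)$: connectivity radius; \eqref{eq.R}.
\item[--] $\dD$, $\oO$, $\kK$: divergence-free fields, fields carried by open edges, and currents; Section~\ref{sec.iteration}.
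\item[--] $\Pi$, $\Pi_\kK$: orthogonal projections on $\dD$ and $\kK$; Section~\ref{sec.iteration}.
\item[--] $h_n$, $Q_{m,n}$: the iterates and their mean energy per site; \eqref{eq.iteration}.
\end{itemize}

\end{document}
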